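\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\re}{{\mathbb R}}
\newcommand{\n}{{\mathbb N}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bd}{{\boldsymbol d}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bxi}{{\boldsymbol \xi}}
\newcommand{\brho}{{\boldsymbol \rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\nopagebreak\medskip}
\newcommand{\done}{\hfill$\Box$\par\medskip}

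\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\title{The number of self-affine 2-attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 2-attractor in $\re^d$ is a self-affine set generated by two digits and an integer expanding matrix of determinant $\pm2$. Protasov and Zaitseva showed that the number $N(d)$ of affine types of 2-attractors lies between roughly $d^2/16$ and $2^{d+o(d)}$, and asked for its true growth. We prove the asymptotic formula $N(d)=\kappa(d)\,d^2+O(d^{1+\eps})$ with an explicit arithmetic factor $\kappa(d)\ge 9/16$. This factor has mean value $5/3$ and maximal order $0.5857\ldots\cdot\ln\ln d$. The formula comes from a classification of monic integer expanding polynomials with constant term $\pm2$: they form three explicit series with three parameters and finitely many families with at most two parameters. We also determine exactly when two polynomials generate affinely similar attractors.
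\end{abstract}

\sect{1. Introduction}

A matrix or a polynomial is called {\em expanding} if all its eigenvalues, respectively roots, lie outside the closed unit disc.

\begin{defi}
Let $M$ be an integer expanding $d\times d$ matrix with $\det M=\pm2$, and let the digits $\bd_0,\bd_1\in\z^d$ satisfy $\bd_1-\bd_0\notin M\z^d$. The corresponding 2-attractor is the compact set
$$
G\ =\ \Bigl\{\,\sum_{k=1}^\infty M^{-k}\ba_k\ :\ \ba_k\in\{\bd_0,\bd_1\}\Bigr\}.
$$
\end{defi}

Such a set has positive measure and splits into two affine copies of itself that overlap in a null set~\cite{GH}. Its type up to affine similarity (an invertible affine map) depends only on the characteristic polynomial of $M$, and every monic integer expanding polynomial with constant term $\pm2$ occurs~\cite{Gel,PZ}. We change the sign of the polynomial, if necessary, to make the constant term positive. Thus, let $\cE_d$ be the set of integer expanding polynomials of degree $d$ with leading coefficient $\pm1$ and constant term $2$. Let $E(d)$ be their number, and let $N(d)$ be the number of affine types of 2-attractors in $\re^d$.

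Protasov and Zaitseva~\cite{PZ} classified the isotropic 2-attractors, for which all roots have the same modulus. In the general case they obtained the estimates
\begin{equation}\label{eq.old}
\frac{d^2}{16}-\frac{43d}{36}-\frac56\ \le\ N(d)\ \le\ 2^{\,d\left(1+\frac{16\ln\ln d}{\ln d}\right)}
\end{equation}
and left the growth of $N(d)$ as an open problem. Their computations for $d\le8$ pointed to growth like $2^d$. We solve this problem, and the growth turns out to be nearly quadratic.

\smallskip
\textbf{Main results.} In Section~2 we find all pairs of polynomials that generate the same type of attractor (Theorem~\ref{th.sim}). It follows that $N(d)=E(d)/2$ in every dimension.

Sections 3--5 describe the sets $\cE_d$ with no isotropy assumption. Substitute $u=\pm z^a$, $v=\pm z^b$, $w=\pm z^c$ in one of the polynomials
\begin{equation}\label{eq.F}
\begin{aligned}
F_1&=2+u+v+w-uvw,\\
F_2&=2+u+v+w(1+u)(1+v),\\
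F_3&=1+(1+u)(1+v)(1+w),
\end{aligned}
\end{equation}
and remove the cyclotomic factors. The result is always expanding, and all but $O(d\ln\ln d)$ elements of $\cE_d$ arise in this way. The rest lie in finitely many families with at most two parameters (Theorem~\ref{th.class}).

In Section~6 we deduce the asymptotic formula
$$
N(d)\ =\ \kappa(d)\,d^2+O(d^{1+\eps}),
$$
where $\kappa(d)$ is an explicit series of local densities (Theorem~\ref{th.count}). Section~7 shows that $\kappa(d)\ge\frac9{16}$ and that
$$
\sum_{d\le X}N(d)\ \sim\ \frac59\,X^3,\qquad
\limsup_{d\to\infty}\frac{N(d)}{d^2\ln\ln d}\ =\ 0.5857\ldots
$$
(Theorem~\ref{th.order}). So the exponential bound in (\ref{eq.old}) is replaced by a bound of order $d^2\ln\ln d$ with the sharp constant, and the main term of the lower bound is multiplied by nine. We do not list the exceptional families, and we do not compute the constants in the error terms.

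\smallskip
\textbf{Related work.} The 2-attractors in $\re^2$ and $\re^3$ were found in~\cite{BG}, and series of linear size in $d$ were given in~\cite{HSV}. The lower bound in (\ref{eq.old}) comes from the polynomial $F_3$, which was introduced in~\cite{PZ}. The upper bound is a case of the estimate of Dubickas and Konyagin~\cite{DK} for polynomials of bounded Mahler measure. We know of no later improvement of (\ref{eq.old}). The roots of the polynomials in $\cE_d$ are known as Garsia numbers~\cite{Gar}. Hare and Panju~\cite{HP} computed them up to degree $40$, and Brunotte~\cite{Br} studied special families.

Our first step, from a polynomial to a measure on the circle, is a form of the classical link between expanding polynomials and interlacing zeros~\cite{BB,GV}. The measure is a Clark measure~\cite{Cl}. It has mass $3$ in our problem. The analogous case of mass $2$ corresponds to interlacing pairs of cyclotomic polynomials, which were classified by Beukers and Heckman~\cite{BH} and by McKee and Smyth~\cite{MS}. The main outside tool is the quantitative idempotent theorem of Green and Sanders~\cite{GS}. We combine it with equidistribution to get finitely many families. A similar scheme, starting from Loxton's theorem, is applied to small cyclotomic integers in~\cite{BDKM}.

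\smallskip
\textbf{Notation.} We put $\omega=e^{2\pi i/3}$ and $H(n,n')=\max(n,n')/\gcd(n,n')$. The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and $\gamma_E$ is Euler's constant. The sum of the divisors of $d$ is $\sigma(d)=O(d\ln\ln d)$, and their number is $O(d^\eps)$. For these facts and for the theorems of Mertens and Landau see~\cite{HW}. The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on it.

\sect{2. Polynomials that generate the same attractor}

Every $P\in\cE_d$ is irreducible, since the constant term of a nonconstant integer factor has modulus at least $2$. We call $P$ {\em reduced} if it is not a polynomial in $z^g$ for any $g\ge2$. Each $P\in\cE_d$ can be written uniquely as $R(z^g)$ with a reduced $R\in\cE_{d/g}$.

\begin{theorem}\label{th.sim}
Let $R_1,R_2$ be reduced. The attractors of $R_1(z^{g_1})$ and $R_2(z^{g_2})$ are affinely similar if and only if $g_1=g_2$ and $R_2(z)=R_1(\pm z)$. Consequently, $N(d)=E(d)/2$.
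\end{theorem}

The proof needs two lemmas. The first one follows the use of Fourier zeros in~\cite[Section~9]{PZ}. For a root $\alpha$ of $P$ put $V(P)=\{\pm\alpha^{-k}:k\ge0\}\subset\q(\alpha)$.

\begin{lemma}\label{l.V}
The attractors of $P_1$ and $P_2$ are affinely similar if and only if a $\q$-linear isomorphism of the corresponding fields maps $V(P_1)$ onto $V(P_2)$.
\end{lemma}
{\tt Proof.} Let $\bv_k=M^{-k-1}(\bd_1-\bd_0)$, $k\ge0$. Since $P$ is irreducible, we may identify $\q^d$ with $\q(\alpha)$ so that $\bv_k=\alpha^{-k}$. The set $G$ is a translate of $\{\frac12\sum\pm\bv_k\}$, which proves sufficiency.

The self-affinity of $G$ gives $|\widehat\chi_G(\bxi)|=|G|\prod_k|\cos\pi(\bv_k,\bxi)|$. The real zeros of this function form the hyperplanes $(\bx,\bxi)=\frac12$, where $\bx$ runs over $Z=\{\bv_k/j: k\ge0,\ j\mbox{ odd}\}$. So $G$ determines $Z$. Since $\alpha$ has norm $\pm2$, an equality $\bv_k/j=\bv_l/j'$ forces $k=l$. Hence $V(P)$ consists of those $\bx\in Z$ for which $j\bx\notin Z$ for all odd $j>1$. Thus the linear part of an affine similarity maps $V(P_1)$ onto $V(P_2)$. It is rational, because these sets span $\q^d$.
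\done

\begin{lemma}\label{l.nondeg}
If $\alpha$ is a root of a reduced polynomial $P\ne z^2\pm2z+2$, then $\q(\alpha^n)=\q(\alpha)$ for all $n\ge1$.
\end{lemma}
{\tt Proof.} Suppose that $K=\q(\alpha)$ has degree $m\ge2$ over $F=\q(\alpha^n)$. The conjugates of $\alpha$ over $F$ differ from $\alpha$ by roots of unity. So the norm of $\alpha$ to $F$ is $\zeta\alpha^m$ for a root of unity $\zeta\in K$. If $\zeta=\pm1$, then $\alpha^m$ has degree at most $d/m$, and $P$ is a polynomial in $z^m$, which is excluded. The field $K$ has no root of unity of odd prime order $p$, since $\mathcal O_K/(\alpha)=\mathbb F_2$ and $1+t+\dots+t^{p-1}$ has no root in $\mathbb F_2$. Therefore $i\in K$.

Let $S\in\z[i][z]$ be the minimal polynomial of $\alpha$ over $\q(i)$, of degree $e=d/2$, and let $s=S(0)$. Then $P=\pm S\bar S$ and $|s|^2=2$. With $S^*(z)=z^e\bar S(1/z)$, the quotient $B=S^*/S$ is a Blaschke product of degree $e$. So is
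$$
B_1\ =\ \frac{sB-1}{\bar s-B}\ =\ \frac{sS^*-S}{\bar sS-S^*}.
$$
The last denominator has constant term $1$, so the Taylor coefficients of $B_1$ lie in $\z[i]$. By Parseval's identity, $B_1$ is a constant multiple of $z^e$. Hence $B$ is a M\"obius function of $z^e$, and $S=z^e+s$. Thus $P=z^{2e}\pm2z^e+2$. As $P$ is reduced, $e=1$, a contradiction.
\done

{\tt Proof of Theorem~\ref{th.sim}.} If $P=R(z^g)$, then $\q(\alpha)=\bigoplus_{j=0}^{g-1}\alpha^{-j}\q(\alpha^g)$, and $V(P)$ consists of $g$ copies of $V(R)$, one in each summand. Since $V(R(z))$ and $V(R(-z))$ are isomorphic, Lemma~\ref{l.V} gives sufficiency.

Join two vectors of $V(P)$ if they belong to a common minimal linearly dependent subset. Such a subset lies in one summand. Let $\beta=\alpha^g$, and let $J$ be the set of exponents occurring in $R$. For every $k\ge\deg R$, the set $\{\beta^{j-k}:j\in J\}$ is minimal dependent. Since $0\in J$ and $\gcd J=1$, these sets connect all the powers $\beta^{-k}$. Also $x$ is joined to $-x$. So the $g$ copies of $V(R)$ are exactly the connected components. Therefore, for affinely similar attractors, $g_1=g_2$ and a linear isomorphism $A$ maps $V(R_1)$ onto $V(R_2)$.

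If both $R_1$ and $R_2$ are of the form $z^2\pm2z+2$, we are done. Otherwise we may assume that Lemma~\ref{l.nondeg} applies to $R_1$. Denote roots of $R_1,R_2$ by $\alpha,\beta$. Then $A(\alpha^{-k})=\pm\beta^{-\pi(k)}$ for a permutation $\pi$ of $\{0,1,\dots\}$. Take the maximum modulus of the conjugates as a norm in each field. The norms of $\alpha^{-k}$ and of $\beta^{-k}$ are then decreasing geometric progressions, so $\pi(k)=\lambda k+O(1)$ for some $\lambda>0$. Since $\pi$ is bijective, $\lambda=1$. Hence, for some integer $l$ and some fixed sign, $A(\alpha^{-k})=\pm\beta^{-k-l}$ for infinitely many $k$.

By the Skolem--Mahler--Lech theorem~\cite{Le}, a rational linear recurrence sequence with infinitely many zeros vanishes on an infinite arithmetic progression. Apply it to the sum of the squared coordinates of the difference of the two sides. We see that the last equality holds for all $k\in k_0+n\n$, for some $k_0$ and $n\ge1$. By Lemma~\ref{l.nondeg} the corresponding vectors $\alpha^{-k}$ span $\q(\alpha)$. So $A(\alpha^{-n}x)=\beta^{-n}A(x)$ for all $x$, and $\iota=A/A(1)$ is a field isomorphism with $\iota(\alpha^n)=\beta^n$. On the other hand, $\iota(\alpha)=\pm\beta^{\pi(1)-\pi(0)}$. Therefore $\iota(\alpha)=\pm\beta$, that is, $R_2(z)=R_1(\pm z)$.

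Finally, a reduced polynomial is not even. So each affine type comes from exactly two polynomials.
\done

\begin{remark}{\em
Corollary~6 in the arXiv version of~\cite{PZ} states that affinely similar attractors have $P_2(z)=P_1(\pm z)$. Theorem~\ref{th.sim} confirms this for odd $g$ and corrects it for even $g$. For instance, $2+z^2$ and $2-z^2$ both give a parallelogram. The $36$, $128$ and $362$ polynomials found in~\cite{PZ} for $d=4,6,8$ thus give $18$, $64$ and $181$ types.}
\end{remark}

\sect{3. Expanding polynomials and positive definite sequences}

A sequence $s:\z\to\z$ of period $n$ can be written as
$$
s(k)=\sum_{\zeta^n=1}\nu(\zeta)\,\zeta^{-k},\qquad \nu(\zeta)=\frac1n\sum_{k\bmod n}s(k)\,\zeta^k .
$$
We call $\nu$ the {\em measure} of $s$, and the number of its atoms the {\em degree} of $s$. Let $\cS$ be the set of periodic integer sequences with $\nu\ge0$ and $s(0)=3$. For $s\in\cS$ put
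\begin{equation}\label{eq.Phi}
\Phi_s(z)\ =\ 2+\sum_{k\ge1}s(k)z^k\ =\ \frac12+\frac12\sum_\zeta\nu(\zeta)\,\frac{\zeta+z}{\zeta-z}\,.
\end{equation}

\begin{prop}\label{p.bij}
Write $\Phi_s=P/Q$ in lowest terms, with $Q(0)=1$. The map $s\mapsto P$ is a bijection from the sequences of degree $d$ in $\cS$ onto $\cE_d$.
\end{prop}
{\tt Proof.} Let $s$ have degree $d$. The function $\Phi_s$ is rational over $\q$, and its poles are simple and lie at the atoms. So $Q=\prod(1-z/\zeta)$, the product over the atoms, has integer coefficients. Denote its leading coefficient by $-\eta=\pm1$. The polynomial $P=Q\Phi_s$ has integer coefficients, $P(0)=2$, and its leading term is $\eta z^d$ because $\Phi_s(\infty)=-1$. In the closed unit disc $\Re\Phi_s\ge\frac12$ away from the poles, and $P\neq0$ at the poles. Thus $P\in\cE_d$.

Put $P^*(z)=\eta z^dP(1/z)$. The measure $\nu$ is invariant under conjugation, so $\Phi_s(1/z)=1-\Phi_s(z)$ and $z^dQ(1/z)=-\eta Q(z)$. This gives $Q=P-P^*$. Hence $P$ determines $s$.

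Conversely, let $P\in\cE_d$ have leading coefficient $\eta$, and put $Q=P-P^*$. Then $Q(0)=1$, and the leading coefficient of $Q$ is $-\eta$. The function $B=P^*/P$ is a Blaschke product of degree $d$ with $B(0)=\frac12$ and $B(\infty)=2$. It equals $1$ at $d$ distinct points $\zeta$ of the unit circle, and $\zeta B'(\zeta)>0$ there. These points are the roots of $Q$, so they are roots of unity by Kronecker's theorem. Comparing the residues, and then the values at $0$ and $\infty$, we get
$$
\frac{1+B(z)}{1-B(z)}=\sum_\zeta\nu(\zeta)\,\frac{\zeta+z}{\zeta-z},\qquad \nu(\zeta)=\frac1{\zeta B'(\zeta)},\qquad \sum_\zeta\nu(\zeta)=3 .
$$
So $P/Q=1/(1-B)$ has the form (\ref{eq.Phi}). Its Taylor coefficients are integers since $Q(0)=1$, and $P$, $Q$ are coprime.
\done

Clearly, $P$ is a polynomial in $z^g$ if and only if $s$ vanishes outside $g\z$.

\sect{4. Three series of expanding polynomials}

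A {\em parameter set} is a triple of monomials $u=\pm z^a$, $v=\pm z^b$, $w=\pm z^c$ with $a,b,c\ge1$ and independent signs. For a signed monomial $u$, let $\lambda_u$ be the uniform probability measure on the solutions of $u=1$. We associate three measures with a parameter set:
\begin{equation}\label{eq.nu}
\nu_1=\lambda_{-u}+\lambda_{-v}+\lambda_{-w},\qquad
\nu_2=|1+u|^2\lambda_{uv}+\lambda_{-w},\qquad
\nu_3=|1+u+uv|^2\lambda_{uvw}.
\end{equation}
The series $\sum_{k\ge1}s(k)z^k$ for the three kinds of summands $\lambda_{-u}$, $|1+u|^2\lambda_{uv}$ and $\nu_3$ are
\begin{equation}\label{eq.summands}
\frac{-u}{1+u},\qquad\frac{u+v+2uv}{1-uv},\qquad\frac{u+v+w+uv+uw+vw+3uvw}{1-uvw},
\end{equation}
and their masses are $1$, $2$, $3$. So each $\nu_j$ is the measure of a sequence in $\cS$. The functions $\Phi_s$ for $j=1,2,3$ are
$$
\frac{F_1}{(1+u)(1+v)(1+w)},\qquad\frac{F_2}{(1-uv)(1+w)},\qquad\frac{F_3}{1-uvw},
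$$
with $F_j$ as in (\ref{eq.F}). By Proposition~\ref{p.bij}, removing the cyclotomic factors from $F_j$ leaves an expanding polynomial. We say that it belongs to {\em series~$j$}.

Let $[\,\cdots]$ denote the number of roots of unity $z$ that satisfy the equations in the brackets. Counting the atoms of $\nu_j$, we find that the degree of this polynomial is $a+b+c-h_j$, where
\begin{equation}\label{eq.h}
\begin{aligned}
h_1&=[v=w=-1]+[u=w=-1]+[u=v=-1]-[u=v=w=-1],\\
h_2&=[u=v=-1]+[uv=1,\,w=-1]-[u=v=w=-1],\\
h_3&=2\,[u=v=w=\omega].
\end{aligned}
\end{equation}
The degree $d$ is at least $\max(a,b,c)$ in series~1 and at least $\max(\frac{a+b}2,c)$ in series~2. In series~3 we have $h_3\le2\gcd(a,b,c)$. So in all cases
\begin{equation}\label{eq.3d}
a+b+c\ \le\ 3d .
\end{equation}

\sect{5. Classification of 2-attractors}

We now show that the three series contain almost everything. To describe the remainder we need the following notion.

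\begin{defi}
A {\em pattern} is a nonzero finitely supported function $f:\Gamma\to\z$ on an abelian group $\Gamma$, generated by $\supp f$, such that $\widehat f(\chi)=\sum_\gamma f(\gamma)\chi(\gamma)\ge0$ for all characters $\chi$. Its {\em weight} is $f(0)$, and its {\em rank} is the rank of $\Gamma$.
\end{defi}

A pattern is an even function, and its weight, being the mean of $\widehat f$, is at least $1$. Let $T$ be the torsion subgroup of $\Gamma$. Take $n\in\n$ and a homomorphism $\phi:\Gamma\to\z/n\z$ that is injective on $\supp f$ and on $T$. The $n$-periodic sequence $s(k)=\sum_{\phi(\gamma)=k\bmod n}f(\gamma)$ is called a {\em realization} of $f$. It has $s(0)=f(0)$, and its measure is
\begin{equation}\label{eq.real}
\nu(\zeta)=\frac1n\,\widehat f(\chi_\zeta),\qquad\mbox{where }\ \zeta^n=1,\quad\chi_\zeta(\gamma)=\zeta^{\phi(\gamma)} .
\end{equation}
Up to boundedly many choices on $T$, a realization of a pattern of rank $r$ is given by $r+1$ integer parameters: the period $n$ and the images of $r$ free generators.

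Fix a list of patterns of total weight $3$. The sums of their realizations, one for each pattern, form a subset of $\cS$. We call this subset, and also the corresponding set of polynomials, a {\em family}. Its number of parameters is the sum of the numbers $r+1$ over the list.

\begin{theorem}\label{th.class}
The set $\bigcup_d\cE_d$ is the union of series 1, 2, 3 and of finitely many families with at most two parameters. Only $O(\sigma(d))$ polynomials in $\cE_d$ lie outside the three series.
\end{theorem}

The proof rests on two lemmas. The first uses the following result.

\smallskip
\noindent\textbf{Theorem A}~\cite[Theorem~1.3]{GS}. {\em For every $C$ there is $L_0$ with the following property. Let $s$ be an integer-valued function on a finite abelian group, and let the moduli of the coefficients in its expansion in characters have sum at most $C$. Then $s$ is a sum of at most $L_0$ functions $\pm\mathbf 1_W$, where each $W$ is a coset of a subgroup.}
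\smallskip

\begin{lemma}\label{l.finite}
The set $\cS$ is a union of finitely many families.
\end{lemma}
{\tt Proof.} There are countably many families. If the lemma fails, enumerate them and choose $s_\ell\in\cS$ outside the first $\ell$ families. So it suffices to show that any $s_1,s_2,\ldots\in\cS$ have a subsequence lying in one family. We pass to subsequences freely and omit the index $\ell$.

Theorem~A with $C=3$ gives $s=\sum_{j=1}^L\pm\mathbf 1_{x_j+q_j\z}$ with $L\le L_0$. We may assume that $L$ and the signs are constant. We may also assume that for each pair $j,j'$ either $q_j/q_{j'}$ is constant or $H(q_j,q_{j'})\to\infty$. Group together the moduli with constant ratios. Let $n_i$ be the least common multiple of the $i$th group, and split the progressions of that group into progressions modulo $n_i$. Then
$$
s=\sum_is^{(i)},\qquad s^{(i)}=\sum_{j=1}^{L_i}\eta_{ij}\mathbf 1_{y_{ij}+n_i\z},\qquad H(n_i,n_{i'})\to\infty\quad(i\ne i'),
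$$
where the numbers $L_i$ and the signs $\eta_{ij}$ are constant.

Fix $i$, and map $\z^{L_i}$ to $\z/n_i\z$ by sending the basis vectors $e_j$ to $y_{ij}$. By a diagonal argument, we may assume that each vector is either eventually in the kernel or eventually outside it. The vectors of the first kind form a subgroup, which is finitely generated. Let $\Gamma_i$ be the quotient by this subgroup. For large $\ell$ our map factors through a homomorphism $\phi:\Gamma_i\to\z/n_i\z$, and $\phi$ is eventually injective on any given finite set. Let $f_i$ be the sum of the point masses $\eta_{ij}$ placed at the images of the $e_j$ in $\Gamma_i$. This function does not depend on $\ell$. The measure $\nu^{(i)}$ of $s^{(i)}$, a priori complex, is given by (\ref{eq.real}).

We claim that $\widehat f_i\ge0$. Since $\sum_i\nu^{(i)}\ge0$, we have
$$
\dist\bigl(\nu^{(i)}(\zeta),[0,\infty)\bigr)\ \le\ \sum_{i'\ne i}\min\bigl(|\nu^{(i)}(\zeta)|,\,|\nu^{(i')}(\zeta)|\bigr).
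$$
Each minimum is $O(1/\max(n_i,n_{i'}))$ and is nonzero for at most $\gcd(n_i,n_{i'})$ points $\zeta$. Summing over $\zeta$, we obtain
$$
\frac1{n_i}\sum_{\zeta^{n_i}=1}\dist\bigl(\widehat f_i(\chi_\zeta),[0,\infty)\bigr)\ \to\ 0 .
$$
For $\gamma\neq0$, the mean of $\chi_\zeta(\gamma)$ over $\zeta$ is eventually zero. So the characters $\chi_\zeta$ become equidistributed in the dual group of $\Gamma_i$. The continuous function $\dist(\widehat f_i,[0,\infty))$ therefore has zero integral, which proves the claim.

Discard the zero functions $f_i$, and replace each $\Gamma_i$ by the subgroup generated by $\supp f_i$. We get patterns of which the $s^{(i)}$ are eventually realizations. Their total weight is $s(0)=3$.
\done

\begin{lemma}\label{l.rank}
A pattern of weight $f(0)\le3$ has rank $r\le f(0)-1$. If $r=f(0)-1$, then $\Gamma=T\oplus\z^r$, and in a suitable basis $\gamma_1,\dots,\gamma_r$ of $\z^r$,
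\begin{equation}\label{eq.extr}
\widehat f(\chi)\ =\ \Bigl(\sum_{t\in T}\eta(t)\chi(t)\Bigr)\,\bigl|1\pm\chi(\gamma_1)\pm\dots\pm\chi(\gamma_r)\bigr|^2 ,
\end{equation}
where $\eta:T\to\{\pm1\}$ is a homomorphism.
\end{lemma}
{\tt Proof.} Let first $f(0)=1$. The numbers $f(\gamma-\gamma')$ are the inner products of unit vectors $e_\gamma$ in a Hilbert space. They are integers, so $f(\gamma)\ne0$ implies $e_\gamma=f(\gamma)e_0$, and then $f(\gamma+\gamma')=f(\gamma)f(\gamma')$ for all $\gamma'$. Thus $\supp f$ is a finite group and $f$ is a character of it. This settles the case of weight~$1$.

Now let $r\in\{1,2\}$. Embed $\Gamma/T$ as a lattice in $\re^r$, and denote the image of $\gamma$ by $\bar\gamma$. Choose $\gamma_1,\dots,\gamma_r\in\supp f$ with the largest $|\det(\bar\gamma_1,\dots,\bar\gamma_r)|$, and take the $\bar\gamma_i$ as a basis of $\re^r$. By Cramer's rule, the image of $\supp f$ lies in the cube $[-1,1]^r$. For $\gamma\in\Gamma$ and $|x_i|=1$ put
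$$
f_\gamma(x)=\sum_{k\in\z^r}f(\gamma+k_1\gamma_1+\dots+k_r\gamma_r)\,x_1^{k_1}\cdots x_r^{k_r}.
$$
This is the mean of $\widehat f(\chi)\overline{\chi(\gamma)}$ over the finitely many characters with $\chi(\gamma_i)=x_i$. Hence $|f_\gamma|\le f_0$. In particular, {\em at every zero of $f_0$, all the $f_\gamma$ vanish together with their first derivatives}.

\smallskip
\textbf{1)} $r=1$. Here $f_0=f(0)+A(x+1/x)$ with an integer $A\ne0$. If $f(0)=2$, then $f_0=|1\pm x|^2$, and every $f_\gamma$ has a double root at $\mp1$. If $\bar\gamma\notin\z$, then $f_\gamma$ has at most two terms, so $f_\gamma=0$. If $\gamma\in T$, then $f_\gamma$ involves only $1,x,1/x$, so it is a multiple of $f_0$.

\smallskip
\textbf{2)} $r=2$. The points $(1,1)$ and $(1,-1)$ have determinant $-2$, so they are not both in the image of $\supp f$. Changing the sign of $\gamma_2$ if necessary, we assume that $\pm(1,1)$ are not there. Writing $x,y$ for $x_1,x_2$, we have
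$$
f_0=f(0)+2\Re(Ax+By+Cx/y),\qquad A,B\ne0 .
$$
After changing the signs of $x$ and $y$ in all the $f_\gamma$, we may assume $A,B\ge1$. The values at $(-1,-1)$ and at $(\omega,\bar\omega)$ give
$$
f(0)-2A-2B+2C\ge0,\qquad f(0)-A-B-C\ge0 .
$$
The first inequality yields $C\ge1$. The second then yields $f(0)=3$ and $A=B=C=1$. So $f_0=|1+x+y|^2$, which vanishes at $(\omega,\bar\omega)$.

Let $\bar\gamma$ have a noninteger coordinate, say the second one. Up to a monomial factor, $f_\gamma=q_0(x)+yq_1(x)$ with real $q_0,q_1$ of degree at most $2$. The vanishing of $f_\gamma$ and $\partial_yf_\gamma$ gives $q_0(\omega)=q_1(\omega)=0$. So $q_0+yq_1=(1+x+x^2)(B_0+B_1y)$ with real $B_0,B_1$. The vanishing of $\partial_xf_\gamma$ gives $B_0+B_1\bar\omega=0$. Hence $f_\gamma=0$.

Let $\gamma\in T$. Then
$$
f_\gamma=A_0+A_1x+A_2y+A_3y/x+A_4/x+A_5/y+A_6x/y
$$
with real coefficients. The vanishing of $\partial_xf_\gamma$ at $(\omega,\bar\omega)$ gives $A_1=A_3$ and $A_4=A_6$. That of $\partial_yf_\gamma$ gives $A_3=A_5$ and $A_2=A_6$. The value there is then $A_0+3A_1\omega+3A_2\bar\omega=0$, so $A_1=A_2$ and $A_0=3A_1$. Thus $f_\gamma=A_1f_0$.

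\smallskip
In both cases with $r=f(0)-1$ we have shown that $\supp f$ lies in $T\oplus\langle\gamma_1,\dots,\gamma_r\rangle$, and that $f_t=\eta(t)f_0$ for $t\in T$, with integers $\eta(t)$. So $\widehat f=\widehat\eta\,f_0$, and $\eta$ is a pattern of weight $1$ on $T$. This proves (\ref{eq.extr}).

\smallskip
\textbf{3)} $r\ge3$. Write $\Gamma=T\oplus\z^r$, and let $Y$ be the projection of $\supp f$ to $\z^r$. Map $\z^r$ onto $\z^2$ by $k\mapsto(k_1,\,k_2+Kk_3+\dots+K^{r-2}k_r)$. For large $K$, no nonzero element of $Y+Y+Y$ goes to zero. The image of $f$ on $T\oplus\z^2$ is then a pattern of rank $2$ and of the same weight. By case 2), the image of $Y$ is $\{0,\pm e_1,\pm e_2,\pm(e_1-e_2)\}$ in some basis. The three-term relation between these points lifts to $Y$. So $Y$ spans a plane, a contradiction.
\done

{\tt Proof of Theorem~\ref{th.class}.} By Lemma~\ref{l.rank}, a family has at most three parameters, and if it has three, all its patterns are of the form (\ref{eq.extr}). Consider a realization of such a pattern, and put $n'=n/|T|$. The group $T$ is generated by the element $t$ with $\phi(t)=n'$. By (\ref{eq.real}), the measure of the realization is
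$$
|1\pm z^{k_1}\pm\dots\pm z^{k_r}|^2\,\lambda_{\eta(t)z^{n'}},\qquad k_i=\phi(\gamma_i).
$$
Since $\phi$ is injective on $\supp f$, the numbers $0,k_1,\dots,k_r$ are distinct modulo $n'$. Using $z^{n'}=\pm1$ and reordering, we may assume $0<k_1<\dots<k_r<n'$. For $r=0,1,2$ we obtain the three kinds of summands in (\ref{eq.nu}). So a family with three parameters lies in one of the three series. Together with Lemma~\ref{l.finite} and Proposition~\ref{p.bij}, this proves the first claim.

If $R$ belongs to one of the series, then so does $R(z^g)$. For the second claim it is therefore enough to show that a fixed family with at most two parameters contains $O(d)$ reduced polynomials of degree $d$. Summation over the divisors of $d$ then gives $O(\sigma(d))$. There are two possibilities.

\smallskip
\textbf{a)} The family has one pattern, of rank $r\le1$. For a reduced polynomial $\phi$ is onto, so the characters $\chi_\zeta$ are distinct. If $r=0$, then $n=|\Gamma|$ and there are finitely many realizations. If $r=1$, the dual group consists of $|T|$ circles, and each contains $n/|T|$ of the points $\chi_\zeta$. On each circle, $\widehat f$ either vanishes identically or has finitely many zeros. If $l\ge1$ circles are of the second kind, then $d=l\,n/|T|+O(1)$. This leaves $O(1)$ values of $n$. Each of them is $O(d)$ and admits $O(n)$ homomorphisms $\phi$.

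\smallskip
\textbf{b)} The family has two patterns, on finite groups $\Gamma_1,\Gamma_2$. Then $n_i=k_i|\Gamma_i|$, and the $i$th summand vanishes outside $k_i\z$. For a reduced polynomial $\gcd(k_1,k_2)=1$, so the two measures have $O(1)$ common atoms. The $i$th measure has $l_ik_i$ atoms, where $l_i\ge1$ is the number of characters at which $\widehat f_i\ne0$. Thus $d=l_1k_1+l_2k_2+O(1)$. There are $O(d)$ such pairs $(k_1,k_2)$, with $O(1)$ homomorphisms for each.
\done

\sect{6. The asymptotic formula}

The numbers $h_j$ depend on the common divisors of the following tuples:
$$
\begin{array}{ll}
\mbox{series 1:}&\by_1=(b,c),\quad\by_2=(a,c),\quad\by_3=(a,b);\\
\mbox{series 2:}&\by_1=(a,b),\quad\by_2=(a+b,c);\\
\mbox{series 3:}&\by_1=(a,b,c).
\end{array}
$$
Put $g_i=\gcd\by_i$ and $g_0=\gcd(a,b,c)$. In series 1 and 2, $g_0=\gcd(g_i,g_{i'})$ for any two distinct $i,i'\ge1$.

Consider a system $z^{y_l}=\eta_l$, where the $\eta_l$ are sixth roots of unity, and let $g=\gcd(y_l)$. It amounts to $z^g=\xi$ and $\xi^{y_l/g}=\eta_l$. At most one $\xi$ satisfies the latter equations, and it is a sixth root of unity. So the system has $0$ or $g$ solutions, and which case occurs depends only on the $\eta_l$ and on the residues $y_l/g\bmod6$. Hence (\ref{eq.h}) becomes
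\begin{equation}\label{eq.theta}
h_1=\theta_1g_1+\theta_2g_2+\theta_3g_3-\theta_0g_0,\qquad h_2=\theta_1g_1+\theta_2g_2-\theta_0g_0,\qquad h_3=2\theta_1g_1,
\end{equation}
where $\theta_i\in\{0,1\}$ shows whether the corresponding system is solvable, and $\theta_0\le\theta_i$.

All this remains true for exponents in the ring $\widehat\z=\prod_p\z_p$, provided the $g_i$ are finite. For $m\in\n$, let $\pr_m$ be the following probability law: $a,b\in\widehat\z$ are independent and Haar distributed, $c=m-a-b$, and the three signs are independent and uniform. The $g_i$ are almost surely finite. Indeed, $\gcd(a+b,c)$ divides $m$, and a number $l$ divides two given ones of $a,b,c$ with probability $l^{-2}$. Put
$$
\kappa_j(d)=\sum_{h=0}^\infty\pr_{d+h}(h_j=h),\qquad\kappa(d)=\frac13\,\kappa_1(d)+\kappa_2(d)+\frac13\,\kappa_3(d).
$$
Formula (\ref{eq.mob}) in the Appendix expresses $\kappa_j(d)$ through ordinary densities of residue classes.

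\begin{theorem}\label{th.count}
For every $\eps>0$ we have $\ N(d)=\kappa(d)\,d^2+O(d^{1+\eps})$.
\end{theorem}

Let $U_j(d)$ be the number of parameter sets that give a polynomial of degree $d$ in series $j$. The theorem is immediate from the next two lemmas.

\begin{lemma}\label{l.mult}
$N(d)=\frac1{12}U_1(d)+\frac14U_2(d)+\frac1{12}U_3(d)+O(\sigma(d))$.
\end{lemma}
{\tt Proof.} Call a parameter set {\em generic} if $a,b,c$ satisfy no nontrivial linear relation with integer coefficients of modulus at most $10^4$.

We first show that $O(\sigma(d))$ parameter sets of degree $d$ are not generic. Division of $a,b,c$ by $g_0$ divides the degree by $g_0$. So it suffices to show that a fixed rational plane contains $O(d)$ such triples with $g_0=1$. If the two entries of $\by_i$ are independent linear forms on this plane, then $g_i=O(1)$. Otherwise $g_i$ is a fixed multiple of one of these entries. In series~3, $g_1=1$. By (\ref{eq.theta}), $d=\Lambda(a,b,c)+O(1)$ for a rational linear form $\Lambda$ from a finite list. If $\Lambda$ vanishes on the plane, then $d$ is bounded. Otherwise the triples lie on $O(1)$ lines. In either case the claim follows from (\ref{eq.3d}).

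Now let two generic parameter sets, possibly from different series, give the same measure. Write it in two ways as $\sum\nu^{(i)}=\sum\tilde\nu^{(l)}$, with summands as in (\ref{eq.nu}). Denote by $n_i$ and $\tilde n_l$ the degrees of the monomials indexing the measures $\lambda$ in these summands. The atoms of $\nu^{(i)}$ have mass at most $9/n_i$. So the pointwise minimum of $\nu^{(i)}$ and $\tilde\nu^{(l)}$ has mass at most $9/H(n_i,\tilde n_l)$.

Call the two summands {\em close} if $H(n_i,\tilde n_l)\le100$. By genericity, each summand is close to at most one summand of the other sum. It is close to at least one, since otherwise its mass would be below $0.27$. For a close pair,
$$
(\nu^{(i)}-\tilde\nu^{(l)})_+\ \le\ \sum_{l'\ne l}\min(\nu^{(i)},\tilde\nu^{(l')}),
$$
and a symmetric inequality holds for the negative part. So $\nu^{(i)}-\tilde\nu^{(l)}$ has total variation below $0.36$. Its Fourier coefficients are integers, hence it is zero.

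Thus the two sums have the same summands, and their masses identify the series. The expansions of (\ref{eq.summands}) begin with $-u$, with $u+v+2uv$, and with $u+v+w+uv+uw+vw+3uvw$. For generic parameters the exponents in each of these expressions are distinct, so they determine $u$, $\{u,v\}$ and $\{u,v,w\}$ respectively. Therefore the two parameter sets differ by a permutation of $u,v,w$ in series 1 and 3, or of $u,v$ in series~2. Such permutations do preserve $F_j$. By Theorem~\ref{th.class},
$$
E(d)=\tfrac16U_1(d)+\tfrac12U_2(d)+\tfrac16U_3(d)+O(\sigma(d)),
$$
and it remains to apply Theorem~\ref{th.sim}.
\done

\begin{lemma}\label{l.lattice}
The series $\kappa_j(d)$ converge, and $U_j(d)=4\kappa_j(d)\,d^2+O(d^{1+\eps})$. The functions $\kappa_1$ and $\kappa_3$ are bounded.
\end{lemma}
The proof is a count of lattice points in a triangle. It is given in the Appendix.

\sect{7. The average and the extremal growth}

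The factor $\kappa(d)$ is bounded on average but not pointwise. Its large values come from series~2. Put
$$
\Pi=\prod_p\Bigl(1-\frac1{p(p+1)}\Bigr)=0.7044\ldots,\qquad C=\frac14\Bigl(\Pi+\frac{11}{18}\Bigr).
$$

\begin{theorem}\label{th.order}
We have $\kappa(d)\ge\frac9{16}$ for all $d$, and
$$
\sum_{d\le X}N(d)=\frac59\,X^3+O(X^2\ln X),\qquad
\limsup_{d\to\infty}\frac{N(d)}{d^2\ln\ln d}=Ce^{\gamma_E}=0.5857\ldots
$$
The upper limit is attained along $d=(y!)^2$, $y\to\infty$.
\end{theorem}
{\tt Proof.} We begin with the role of the signs in series~2. Put $n=a+b$. Let the signs of $-u,-v,-w$ be $(-1)^{t_1},(-1)^{t_2},(-1)^{t_3}$ with $t\in\mathbb F_2^3$. The conditions $\theta_1=1$ and $\theta_2=1$ read
$$
t_1\frac b{g_1}+t_2\frac a{g_1}\equiv0,\qquad(t_1+t_2)\frac c{g_2}+t_3\frac n{g_2}\equiv0\pmod2 .
$$
These are two planes in $\mathbb F_2^3$. Both contain the line $\{0,(a,b,c)/g_0\}$, which is the set where $\theta_0=1$. They coincide if and only if both $n/g_1$ and $n/g_2$ are even.

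\smallskip
\textbf{1)} {\em The lower bound.} At least two of the eight sign vectors lie outside both planes, so $\kappa_2(d)\ge\pr_d(h_2=0)\ge\frac14$. In series~3, $h_3\ne0$ requires one of two particular sign vectors and also $a/g_0\equiv b/g_0\equiv c/g_0\not\equiv0\pmod3$. Condition on $g_0$. The congruence is impossible unless $3\mid d/g_0$. In that case it holds for two of the eight equally likely nonzero residue triples with zero sum. So $\kappa_3(d)\ge\pr_d(h_3=0)\ge\frac{15}{16}$, and $\kappa(d)\ge\frac14+\frac5{16}$.

\smallskip
\textbf{2)} {\em The average.} The sum $\sum_{d\le X}U_j(d)$ counts the parameter sets with $m-h_j\le X$, where $m=a+b+c$. Those with $m\le X$ contribute $\frac43X^3+O(X^2)$. By (\ref{eq.3d}) and (\ref{eq.theta}), the others satisfy $X<m\le\min(3X,X+3g)$, where $g$ is the largest of the $g_i$. For a given $g$ there are $O(X^2/g)$ triples in this range with some $\by_i$ divisible by $g$. So they contribute $O(X^2\ln X)$ in total. Now apply Lemma~\ref{l.mult} and note that $\frac5{12}\cdot\frac43=\frac59$.

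\smallskip
\textbf{3)} {\em The upper limit.} By Theorem~\ref{th.count} and Lemma~\ref{l.lattice}, $N(d)/d^2=\kappa_2(d)+O(1)$. Write $h_2=\theta_2g_2+r$, where $r=\theta_1g_1-\theta_0g_0\ge0$. If $\theta_2=0$, then $h_2\in\{0,g_1\}$, and such events contribute at most $1+\sum h^{-2}$ to $\kappa_2(d)$. Since $g_2$ divides $m$, we get
$$
\kappa_2(d)=O(1)+\sum_{k\ge0}S_k(d+k),\qquad S_k(D)=\sum_{g\mid D}\pr_{D+g}(\theta_2=1,\ g_2=g,\ r=k).
$$
Under $\pr_m$ the variables $a$ and $n$ are independent and Haar distributed, $g_1=\gcd(a,n)$, and $g_2=\gcd(n,m)$. Four sign vectors have $\theta_2=1$. Two of them give $r=g_1-g_0$. The other two give $r=g_1$ if the planes coincide, and $r=0$ otherwise.

Put $\psi(D)=\prod_{p\mid2D}(1-1/p)^{-1}$, so that $\sum_{g\mid D}1/g\le\psi(D)$. Let $k\ge1$. At most two sign vectors have $\theta_2=1$ and $r=k$, and $g\mid n$ has probability $1/g$. So $S_k(D)\le\frac14\psi(D)$. Moreover, $r=k$ implies $g_0\mid k$ and $g_1\in\{k,k+g_0\}$. For given $g_0,g_1$ and $g=g_0g'$, we need $g_1\mid a$ and $g_1g'\mid n$, which has probability $1/(g_1^2g')$. Hence also
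\begin{equation}\label{eq.tail}
S_k(D)=O\bigl(k^{-3/2}\psi(D)\bigr).
\end{equation}
For $k=0$ we have
$$
4S_0(D)=\sum_{g\mid D}\Bigl(\pr_{D+g}(g_2=g,\ g_1\mid g)+\pr_{D+g}\bigl(g_2=g,\ \tfrac n{g}\mbox{ or }\tfrac n{g_1}\mbox{ is odd}\bigr)\Bigr).
$$
Replace the condition $g_2=g$ by the weaker condition $g\mid n$. The two probabilities become
$$
Y_1(g)=\prod_p\bigl(p^{-v_p(g)}-p^{-2v_p(g)-2}\bigr),\qquad
Y_2(g)=\frac1g\Bigl(\frac12+\sum_{i\ge1}2^{-i-1}2^{-i-v_2(g)}\Bigr)=\frac1g\Bigl(\frac12+\frac{2^{-v_2(g)}}6\Bigr).
$$
Summation of geometric progressions over all $g$ composed of primes dividing $2D$ gives
\begin{equation}\label{eq.Y}
\sum_gY_1(g)=\psi(D)\prod_{p\mid2D}\Bigl(1-\frac1{p(p+1)}\Bigr)\prod_{p\nmid2D}\Bigl(1-\frac1{p^2}\Bigr),\qquad\sum_gY_2(g)=\frac{11}{18}\,\psi(D).
\end{equation}
Thus $S_0(D)\le C\psi(D)$. As $C>\frac14$, we have $S_k(D)\le C\psi(D)$ for all $k$.

By Landau's theorem, $\psi(D)\le(e^{\gamma_E}+o(1))\ln\ln D$. Fix $K\ge2$. For distinct $k,k'\le K$, the common prime factors of $2(d+k)$ and $2(d+k')$ do not exceed $K$. So
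$$
\psi(d+k)\,\psi(d+k')=O_K\bigl(\psi((d+k)(d+k'))\bigr)=O_K(\ln\ln d).
$$
Hence all but the largest of $\psi(d),\dots,\psi(d+K)$ are $O_K(\sqrt{\ln\ln d}\,)$. The terms with $k>K$ contribute $O(K^{-1/3}\ln\ln d)$ by (\ref{eq.tail}). Letting $d\to\infty$ and then $K\to\infty$, we obtain $\limsup\kappa_2(d)/\ln\ln d\le Ce^{\gamma_E}$.

Finally, let $d=(y!)^2$ and $g\mid y!$. The number $d/g+1$ has at most $2y$ prime factors, and they all exceed $y$. By Mertens' theorem, the sum of their reciprocals is at most $\sum_{y<p\le y\ln y}1/p+2/\ln y=o(1)$. So $\pr_{d+g}(g\mid n,\ g_2\ne g)=o(1/g)$ uniformly in $g$, and
$$
4S_0(d)\ \ge\ \sum_{g\mid y!}\bigl(Y_1(g)+Y_2(g)\bigr)-o(\psi(d)).
$$
Since $Y_i(g)\le1/g$, the terms of (\ref{eq.Y}) with $g\nmid y!$ add up to at most $2\psi(d)\sum_{p\le y}p^{-v_p(y!)-1}$. This is $o(\psi(d))$ by dominated convergence. Therefore $S_0(d)\ge(C-o(1))\psi(d)$. It remains to note that $\psi(d)\sim e^{\gamma_E}\ln y\sim e^{\gamma_E}\ln\ln d$.
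\done

\sect{Appendix}

{\tt Proof of Lemma~\ref{l.lattice}.} Fix the series $j$. A {\em type} $t$ is a list, occurring for some $(a,b,c)\in\widehat\z^3$, of the three signs, the finite numbers $g_i$, and the residues $\brho_i=\by_i/g_i\bmod6$. The type determines $g_0$, all the $\theta_i$, and the value $h$ of $h_j$. Put $m=d+h$.

Let $\bk=(k_i)$ be a tuple of squarefree numbers coprime to $6$, one for each $\by_i$. Put $l_i=g_ik_i$, and let $L$ be the least common multiple of the $l_i$. Note that $h\le3L$. Let $\Lambda_{t,\bk}$ be the set of $(a,b)\in\z^2$ such that, with $c=m-a-b$,
$$
\by_i\equiv g_i\brho_i\pmod{6g_i},\qquad \by_i\equiv0\pmod{l_i}\qquad\mbox{for all }i .
$$
For each $i$ these two conditions put $\by_i$ in one residue class modulo $6l_i$. Denote by $\delta_{t,\bk}$ the density of $\Lambda_{t,\bk}$, and by $A_{t,\bk}$ the number of its points with $a,b,c\ge1$. With $\mu$ the M\"obius function and $\mu(\bk)=\prod\mu(k_i)$, inversion gives
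\begin{equation}\label{eq.mob}
U_j(d)=\sum_{t,\bk}\mu(\bk)A_{t,\bk},\qquad8\kappa_j(d)=\sum_{t,\bk}\mu(\bk)\,\delta_{t,\bk}.
\end{equation}
Both sums converge absolutely by the estimates below, which justifies the rearrangement. It suffices to prove that
\begin{equation}\label{eq.goal}
\sum_{t,\bk}\Bigl|A_{t,\bk}-\frac{d^2}2\,\delta_{t,\bk}\Bigr|=O(d^{1+\eps}).
\end{equation}
We consider only nonempty sets $\Lambda_{t,\bk}$ and omit the indices. Then $g_0$ divides $m$ and $h$, so $g_0\mid d$.

We claim that $A\ne0$ implies $m\le6d$. In series~1, the number $g_1g_2/g_0$ divides $c$, so $g_1+g_2\le c+g_0$. Adding the three inequalities of this kind gives $h\le(m+3g_0)/2$. In series~2 we have $g_1,g_2\le m/2$ and $g_1g_2/g_0\le m$. If some $g_i$ equals $g_0$, then $h\le m/2+g_0$. Otherwise $(g_1-2g_0)(g_2-2g_0)\ge0$, and $h\le m/2+2g_0$. In series~3, $h\le2g_0$. In all cases $h\le m/2+2d$, which proves the claim.

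\smallskip
\textbf{Series 1.} The set $\Lambda$ is one residue class modulo $6L$, so $\delta\le L^{-2}$. There are $O(L^\eps)$ pairs $(t,\bk)$ with a given $L$. Hence $\kappa_1$ is bounded, and the terms with $L>d$ contribute $O(d^{1+\eps})$ to $d^2\sum\delta$. For $L\le d$,
$$
A=\delta m^2/2+O(d/L)=\delta d^2/2+O(d/L),
$$
and these errors add up to $O(d^{1+\eps})$.

It remains to bound the sum of the $A$ over $L>d$. Choose $c\le6d$. Since $l_1,l_2\mid c$, there are $O(d^\eps)$ choices of $g_1,k_1,g_2,k_2$, and they fix $g_0$. There are $O(1)$ choices of the signs, the $\brho_i$ and the $\theta_i$. The number
$$
a+b-\theta_3g_3\ =\ d-c+\theta_1g_1+\theta_2g_2-\theta_0g_0
$$
is now known. It is positive, at most $6d$, and divisible by $g_3$. This leaves $O(d^\eps)$ choices of $g_3$. Then $a+b$ is known, and there are $O(d^\eps)$ choices of its divisor $k_3$. Finally, $A\le1$ because $6L>m$. So the sum is $O(d^{1+\eps})$.

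\smallskip
\textbf{Series 2.} In the coordinates $a$ and $n=a+b$, the set $\Lambda$ is the product of a class modulo $6l_1$ and a class modulo $6L$. So $\delta=1/(36\,l_1L)$. Since $\Lambda$ is nonempty, $l_2\mid m$. Hence $g_2$ divides the number $d+\theta_1g_1-\theta_0g_0$, which lies in $[d,d+l_1]$, and $k_2$ divides $m\le2(d+l_1)$. As $g_0\mid g_1$, there are $O((dl_1)^\eps)$ pairs $(t,\bk)$ with a given $l_1$. For $l_1\le6d$,
$$
A=\delta m^2/2+O(d/l_1)=\delta d^2/2+O(d/l_1),
$$
where we used $h\le3L$. For $l_1>6d$ we have $A=0$ and $\delta\le l_1^{-2}$. Summation over $l_1$ gives (\ref{eq.goal}).

\smallskip
\textbf{Series 3.} The set $\Lambda$ is one residue class modulo $6L$, so $\kappa_3$ is bounded as in series~1. Here $g_1\mid d$ and $k_1\mid m\le3d$. So there are $O(d^\eps)$ pairs $(t,\bk)$, and $A=\delta d^2/2+O(d)$ for each of them.
\done

\begin{thebibliography}{BDKM}

\bibitem[BB]{BB}
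M.-J.\,Bertin, D.W.\,Boyd,
{\em A characterization of two related classes of Salem numbers},
J. Number Theory 50 (1995), 309 -- 317.

\bibitem[BDKM]{BDKM}
J.\,Bajpai, S.\,Das, K.S.\,Kedlaya, J.\,Mello,
{\em On the classification of small cyclotomic integers},
(2026) arXiv:2609.05853.

\bibitem[BG]{BG}
C.\,Bandt, G.\,Gelbrich,
{\em Classification of self-affine lattice tilings},
J. London Math. Soc. 50 (1994), 581 -- 593.

\bibitem[BH]{BH}
F.\,Beukers, G.\,Heckman,
{\em Monodromy for the hypergeometric function ${}_nF_{n-1}$},
Invent. Math. 95 (1989), 325 -- 354.

\bibitem[Br]{Br}
H.\,Brunotte,
{\em A class of quadrinomial Garsia numbers},
Integers 11B (2011), A3.

\bibitem[Cl]{Cl}
D.N.\,Clark,
{\em One dimensional perturbations of restricted shifts},
J. Analyse Math. 25 (1972), 169 -- 191.

\bibitem[DK]{DK}
A.\,Dubickas, S.V.\,Konyagin,
{\em On the number of polynomials of bounded measure},
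Acta Arith. 86 (1998), 325 -- 342.

\bibitem[Gar]{Gar}
A.\,Garsia,
{\em Arithmetic properties of Bernoulli convolutions},
Trans. Amer. Math. Soc. 102 (1962), 409 -- 432.

\bibitem[Gel]{Gel}
G.\,Gelbrich,
{\em Self-affine lattice reptiles with two pieces in $\re^n$},
Math. Nachr. 178 (1996), 129 -- 134.

\bibitem[GH]{GH}
K.\,Gr\"ochenig, A.\,Haas,
{\em Self-similar lattice tilings},
J. Fourier Anal. Appl. 1 (1994), 131 -- 170.

\bibitem[GS]{GS}
B.\,Green, T.\,Sanders,
{\em A quantitative version of the idempotent theorem in harmonic analysis},
Ann. of Math. 168 (2008), 1025 -- 1054.

\bibitem[GV]{GV}
C.\,Guichard, J.-L.\,Verger-Gaugry,
{\em On Salem numbers, expansive polynomials and Stieltjes continued fractions},
(2014) arXiv:1402.6681.

\bibitem[HP]{HP}
K.G.\,Hare, M.\,Panju,
{\em Some comments on Garsia numbers},
Math. Comp. 82 (2013), 1197 -- 1221.

\bibitem[HSV]{HSV}
D.\,Hacon, N.C.\,Saldanha, J.J.P.\,Veerman,
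{\em Remarks on self-affine tilings},
Exp. Math. 3 (1994), 317 -- 327.

\bibitem[HW]{HW}
G.H.\,Hardy, E.M.\,Wright,
{\em An Introduction to the Theory of Numbers},
6th ed., Oxford Univ. Press (2008), Chapters 18 and 22.

\bibitem[Le]{Le}
C.\,Lech,
{\em A note on recurring series},
Ark. Mat. 2 (1953), 417 -- 421.

\bibitem[MS]{MS}
J.\,McKee, C.\,Smyth,
{\em Single polynomials that correspond to pairs of cyclotomic polynomials with interlacing zeros},
Cent. Eur. J. Math. 11 (2013), 882 -- 899.

\bibitem[PZ]{PZ}
V.Yu.\,Protasov, T.I.\,Zaitseva,
{\em Self-affine 2-attractors and tiles},
(2020) arXiv:2007.11279; Sb. Math. 213 (2022), no.~6, 794 -- 830.

\end{thebibliography}
\end{document}
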